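\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Phase Transition in Clonal Diversity\\ at Early Cancer Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tumor that recurs unusually early may owe its rapid return to many resistance mutations or to a single exceptional one. For a branching process model in which all resistant clones have the same growth rate, Leder and Wang found in favor of the first explanation. We study the question when each mutation draws its growth rate from a bounded distribution, and we show that the answer undergoes a phase transition. Suppose that the probability of a growth rate within $x$ of the maximum $\lambda_1$ varies regularly with index $\kappa$, and condition on recurrence at least $y$ time units before the typical time. There is an explicit threshold $y_c$, finite exactly when $\kappa>1$, such that the fraction of the resistant cells in the largest clone converges to $(1-e^{-\lambda_1(y-y_c)})_+$, while every other clone is negligible. For $\kappa\ge1$, which includes the uniform distribution, earlier recurrence means lower diversity as measured by Simpson's Index, and the number of mutations is asymptotically unaffected. The formula for the largest clone is a case of a general theorem, which also covers recurrence that is early by an unbounded amount. We obtain the full phase diagram for recurrence times of logarithmic order, a Poisson--Kingman limit on one of its boundaries, and the limit law of the birth time and fitness of the dominant clone. The results allow cell death and a stochastic sensitive population, and they hold at the random time of recurrence.
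\end{abstract}

\section{Introduction}\label{sec:intro}

Targeted cancer therapies often produce a deep response that ends when cells carrying resistance mutations repopulate the tumor. What can be done next depends on the composition of the relapsed tumor. In chronic myeloid leukemia, for instance, many mutations confer resistance to imatinib, they do so to different degrees, and several can occur in one patient \cite{Shah}. A tumor made mostly of one resistant clone presents a different problem for a second drug than a tumor made of thousands. Since the time of recurrence is easier to observe than the composition, it is natural to ask what the first reveals about the second.

Leder and Wang \cite{LW} posed a precise version of this question: does early recurrence come from one very large resistant family, or from an excess of mutations? They worked with the two-type branching process of Foo and Leder \cite{FL}, in which a declining sensitive population seeds growing resistant clones. Hanagal, Leder and Wang \cite{HLW} had found the large deviations rate of early recurrence and the most likely number of clones. Assuming deterministic decay of the sensitive cells and no death of resistant cells, Leder and Wang showed that early recurrence raises the number of clones and leaves Simpson's Index of the same small order as without conditioning. They conjectured that the limit of the scaled index decreases as recurrence becomes earlier, and concluded that early recurrence signals high diversity. Later work on this model concerns estimation from a typical recurrent tumor \cite{LSWZ}, and \cite{BL} studies the site frequency spectrum of a related model.

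In all of these papers, every resistance mutation has the same effect. A second line of work lets the effect be random. Durrett and coauthors \cite{DFLMM} study the resulting heterogeneity in a growing tumor. Foo, Leder and Mumenthaler \cite{FLM} and Foo, Leder and Zhu \cite{FLZ} introduce random fitness into the recurrence model and describe its typical behavior. Tenkorang and Nkansah \cite{TN} relate late relapse to the distribution of growth rates near zero. To our knowledge, the composition of an early recurrent tumor has not been determined for random fitness.

Our results are also related to the literature on condensation. Sums of heavy-tailed variables conditioned to be large put their excess into one term \cite{AL,DDS,Janson}. The ideal Bose gas, whose occupation numbers are geometric like our clone sizes, condenses when low energy states are scarce; see \cite{BU} for a probabilistic account. Scarcity of the fittest types also causes condensation in Kingman's model \cite{Kingman} and in reinforced branching processes \cite{DMM}. That effect is part of the typical behavior, and in the setting of \cite{DMM} no single family is macroscopic. Here the condensate is created by the conditioning and consists of one family.

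In this article, we show that the conclusion of \cite{LW} can be reversed by random fitness, and we determine when a single clone takes over. The deciding quantity is the exponent $\kappa$ with which the fitness distribution vanishes at its upper end. Theorem \ref{thm:main} gives the share of the largest clone for general deadlines and a large class of fitness distributions. Theorem \ref{thm:window} treats the one critical regime it leaves out for regularly varying tails, and Theorem \ref{thm:founder} describes the mutation that founds a dominant clone. Theorem \ref{thm:fixed} specializes to recurrence that is early by a fixed time $y$. If $\kappa>1$, one clone holds a positive fraction of the resistant cells as soon as $y$ exceeds an explicit constant. Proposition \ref{prop:mono} shows that for $\kappa\ge1$ Simpson's Index is already increasing in $y$ below this threshold. Corollary \ref{cor:phase} locates the threshold for smaller $\kappa$.

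The proofs use exponential tilting, as in \cite{HLW,LW}, and a decomposition according to the largest summand that is standard in local large deviation theory \cite{CD,DDS}. The tilted clone size intensity turns out to be monotone. This lets us compare point probabilities directly, so that no local limit theorem is needed, even at the critical point.

Section \ref{sec:model} defines the model and recalls earlier results. Section \ref{sec:typical} describes a typical recurrence, Section \ref{sec:early} contains the main results, and Section \ref{sec:summary} summarizes them. The proofs are in Sections \ref{sec:prelim} to \ref{sec:proof-fixed}.

\section{Models and Previous Results}\label{sec:model}

The number $Z_0^n(t)$ of sensitive cells is a birth-death process with $Z_0^n(0)=n$, birth rate $r_0$, death rate $d_0$ and $\lambda_0=r_0-d_0<0$. Each sensitive cell also produces resistant cells at rate $\mu n^{-\alpha}$, where $\mu>0$ and $\alpha\in(0,1)$, and is not itself changed by doing so. Each such mutation founds a new clone. The clone draws a net growth rate $\lambda\in[0,\lambda_1]$ from a fixed distribution, independently of everything else. It then evolves as a birth-death process with birth rate $d_1+\lambda$ and death rate $d_1\ge0$. Here $\lambda_1>0$ is the largest point in the support of $\lambda$. We put
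\[
r_1=d_1+\lambda_1,\qquad X=\lambda_1-\lambda,\qquad G(x)=\PP(X\le x),\qquad L(u)=\EE e^{-uX},
\]
and call $X$ the \emph{fitness deficit}. We use one of two assumptions.
\begin{itemize}
\item[(D)] There is a constant $C$ such that $G(2x)\le CG(x)$ for all $x>0$.
\item[(R)] There is $\kappa\in[0,\infty)$ such that $G(ax)/G(x)\to a^\kappa$ as $x\downarrow0$, for all $a>0$.
\end{itemize}
Assumption (R) implies (D). A distribution with an atom at $\lambda_1$ has $\kappa=0$, the uniform distribution has $\kappa=1$, and a density that vanishes linearly at $\lambda_1$ has $\kappa=2$. If fitness is a quadratic function of $D$ traits with a maximum at $\lambda_1$, and mutant traits have a positive continuous density near the optimum, then $\kappa=D/2$. This is the situation in Fisher's geometric model \cite{ML}.

Under (R), Karamata's Tauberian theorem gives $L(u)\sim\Gamma(1+\kappa)G(1/u)$ as $u\to\infty$. Hence $L(au)/L(u)\to a^{-\kappa}$, locally uniformly in $a>0$. Potter's bounds state that for each $\epsilon>0$ and all large $u$,
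\begin{equation}\label{potter}
\tfrac12a^{-\kappa-\epsilon}\le L(au)/L(u)\le2a^{-\kappa+\epsilon}\qquad\text{for all }a\ge1.
\end{equation}
See \cite[Sections 1.5 and 1.7]{BGT}. We also use the explicit law of a birth-death process \cite[Chapter III]{AN}. A clone with growth rate $\lambda$ and age $a$ is alive with probability $p$, and if alive its size is geometric on $\{1,2,\dots\}$ with mean $\sigma$, where
\begin{equation}\label{sigma}
\sigma=\sigma(\lambda,a)=e^{\lambda a}+d_1\int_0^ae^{\lambda u}\,du,\qquad p=e^{\lambda a}/\sigma .
\end{equation}

Let $Z_1^n(t)$ be the number of resistant cells, with $Z_1^n(0)=0$. Its mean
\[
z_1^n(t)=\mu n^{1-\alpha}\int_0^te^{\lambda_0s}e^{\lambda_1(t-s)}L(t-s)\,ds
\]
is strictly increasing. The recurrence time and its deterministic counterpart are defined by
\[
\gamma_n=\inf\{t\ge0:Z_1^n(t)\ge n\},\qquad z_1^n(\zeta_n)=n .
\]
Under (D) we have $\zeta_n\sim(\alpha/\lambda_1)\log n$ (Lemma \ref{lem:L}). Let $I_n(t)$ be the number of clones founded by time $t$. Let $F_{n,1}\ge F_{n,2}\ge\cdots$ be the clone sizes at time $\gamma_n$ divided by $n$. Simpson's Index at recurrence is
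\[
R_n=\sum_iF_{n,i}^2 .
\]
Quantities evaluated at $\gamma_n$ are set to zero if $\gamma_n=\infty$.

Under (R), put $\beta=-\lambda_0/\lambda_1$ and
\begin{equation}\label{Lambda}
v_n=\frac{\lambda_1}{r_1}\,\frac{\mu n^{1-\alpha}L(\zeta_n)}{\lambda_1-\lambda_0},\qquad
a_j=\frac{1+\beta}{j^\kappa(j+\beta)},\qquad
\Lambda(\theta)=\sum_{j\ge1}a_j\theta^j .
\end{equation}
For $0\le y<\lambda_1^{-1}\log\Lambda'(1)$, let $\theta_y\in[0,1)$ solve $\Lambda'(\theta_y)=e^{\lambda_1y}$. Define
\begin{equation}\label{JS}
J(y)=\sup_{0\le\theta\le1}\big[\theta e^{\lambda_1y}-\Lambda(\theta)\big],\qquad
S(y)=\frac{\Lambda''(\theta_y)}{\Lambda'(\theta_y)^2},
\end{equation}
the first for all $y\ge0$ and the second whenever $\theta_y$ exists.

Previous results on early recurrence concern the case $X\equiv0$, in which $\kappa=0$, and define recurrence by a strict inequality. In our notation, \cite{HLW} shows that $v_n^{-1}\log\PP(\gamma_n\le\zeta_n-y)\to-J(y)$. If also $d_1=0$ and $Z_0^n$ is replaced by its mean, \cite{LW} shows that $v_n$ times the conditional mean of Simpson's Index at time $\zeta_n-y$ converges to $S(y)$. The conjecture of \cite{LW} is that $S$ is decreasing in this case. We neither use these results nor address that conjecture.

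We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The letters $c$ and $C$ denote positive constants that may change from line to line, and $x_+=\max(x,0)$. Limits are taken as $n\to\infty$ unless stated otherwise, and limits of random variables are in probability unless stated otherwise.

\section{Results on diversity indices without conditioning}\label{sec:typical}

We first record the behavior of a typical recurrent tumor, as a baseline.

\begin{proposition}\label{prop:typical}
Assume (R). Then
\[
\gamma_n-\zeta_n\to0,\qquad \frac{I_n(\gamma_n)}{n^{1-\alpha}}\to-\frac{\mu}{\lambda_0},\qquad v_nR_n\to S(0)=2a_2 .
\]
\end{proposition}

Since $v_n=n^{1-\alpha+o(1)}$, a typical recurrent tumor is highly polyclonal for every $\kappa$. Random fitness changes the order of Simpson's Index only by the factor $1/L(\zeta_n)$, which is at most a power of $\log n$.

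\section{Results on diversity indices conditioned on early recurrence}\label{sec:early}

\subsection{The largest clone}\label{sec:largest}

A \emph{deadline} is a sequence $t_n$ such that, for some $c>0$ and all large $n$,
\[
c\log n\le t_n\le\zeta_n-c .
\]
We condition on $\{\gamma_n\le t_n\}$. The outcome is governed by the quantities
\begin{equation}\label{rho}
m_n=ne^{-\lambda_1t_n},\qquad
\rho_n=\frac{\mu n^{1-\alpha}}{m_n}\sum_{1\le j\le m_n}\frac{jL(jt_n)}{j\lambda_1-\lambda_0},\qquad
\chi_n=n^{1-\alpha}L(m_nt_n).
\end{equation}
Note that $\chi_n\le C\rho_n$, because $L$ is non-increasing.

\begin{theorem}\label{thm:main}
Assume (D), and let $t_n$ be a deadline with $\min(\chi_n,1/\rho_n)\to0$. Then, conditioned on $\gamma_n\le t_n$,
\[
F_{n,1}-(1-\rho_n)_+\to0,\qquad F_{n,2}\to0,\qquad R_n-(1-\rho_n)_+^2\to0 .
\]
\end{theorem}

The term $j=1$ of $\rho_n$ is asymptotic to $z_1^n(t_n)/n$, the share of the $n$ cells that typical growth supplies by the deadline. More cells can be obtained by making many clones somewhat larger and somewhat more numerous. This mechanism has a limit, because beyond a certain point it is cheaper to enlarge one clone of nearly maximal fitness. The full sum $\rho_n$ is the share supplied at that point, and $\chi_n$ is then the order of the number of clones of size comparable to $n$. The theorem says that any remaining shortfall is made up by exactly one clone.

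When $\chi_n$ and $\rho_n$ are both of order one, a different limit appears. For $0<\kappa<1$ and $b>0$, let $V_1>V_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $bx^{-1-\kappa}dx$, and let $\Sigma=\sum_iV_i$. The Poisson--Kingman law $\mathrm{PK}(\kappa,b)$ is the law of $(V_i)$ given $\Sigma=1$ \cite{Perman,Pitman}. Explicitly, the mean of a function $\phi$ under this law is proportional to
\begin{equation}\label{PK}
\EE\big[(1-\Sigma)^{-1-\kappa}\phi(1-\Sigma,V_1,V_2,\dots);\ V_1<1-\Sigma\big].
\end{equation}

\begin{theorem}\label{thm:window}
Assume (R) with $0<\kappa<1$, and let $t_n$ be a deadline with $\chi_n\to\chi\in(0,\infty)$. Then, conditioned on $\gamma_n\le t_n$, the finite-dimensional distributions of $(F_{n,i})_{i\ge1}$ converge to those of $\mathrm{PK}(\kappa,b)$, where $b=\mu r_1^{\kappa-1}\lambda_1^{-\kappa}\chi$.
\end{theorem}

Both theorems also hold along subsequences. Together they cover every deadline.

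\begin{proposition}\label{prop:complete}
Assume (R), and let $t_n$ be a deadline. Every subsequence has a further subsequence that satisfies the hypotheses of Theorem \ref{thm:main} or those of Theorem \ref{thm:window}.
\end{proposition}

We next describe the mutation behind a dominant clone. Let $s_n^*$ and $X_n^*$ be the founding time and fitness deficit of the clone that is largest at recurrence, with ties broken arbitrarily.

\begin{theorem}\label{thm:founder}
Assume (R) with $\kappa>0$, and let $t_n$ be a deadline with $\chi_n\to0$ and $\rho_n\to\rho<1$. Put $w_n=(1-\rho)\lambda_1m_n/r_1$. Then, conditioned on $\gamma_n\le t_n$, the pair $(\lambda_1w_ns_n^*,\,w_nt_nX_n^*)$ converges in distribution to a pair of independent Gamma variables with scale one and shapes $1$ and $\kappa$.
\end{theorem}

The dominant clone is thus founded at the very start of treatment. Moreover, without conditioning, the expected number of mutations with a deficit of order $1/(w_nt_n)$ is of order $\chi_n\to0$. So this clone is fitter than any clone that a typical tumor contains.

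\subsection{Recurrence that is early by a fixed time}\label{sec:fixed}

We now take $t_n=\zeta_n-y$, as in \cite{LW}. Under (R), define $y_c\in(0,\infty]$ by
\begin{equation}\label{yc}
e^{\lambda_1y_c}=\Lambda'(1)=(1+\beta)\sum_{j\ge1}\frac{j^{1-\kappa}}{j+\beta}.
\end{equation}
Then $y_c<\infty$ if and only if $\kappa>1$.

\begin{theorem}\label{thm:fixed}
Assume (R) and let $y>0$. Then
\begin{equation}\label{LDP}
v_n^{-1}\log\PP(\gamma_n\le\zeta_n-y)\to-J(y).
\end{equation}
Conditioned on $\gamma_n\le\zeta_n-y$, the following hold.
\begin{itemize}
\item[(a)] $F_{n,1}\to\big(1-e^{-\lambda_1(y-y_c)}\big)_+$ and $F_{n,2}\to0$, where the first limit is $0$ if $y_c=\infty$. In particular, $R_n\to(1-e^{-\lambda_1(y-y_c)})^2$ if $y\ge y_c$.
\item[(b)] If $y<y_c$, then $v_nR_n\to S(y)$.
\item[(c)] If $G(0)=0$, then $I_n(\gamma_n)/n^{1-\alpha}\to-\mu/\lambda_0$.
\end{itemize}
\end{theorem}

Simpson's Index therefore changes from order $n^{\alpha-1+o(1)}$ to order one as $y$ crosses $y_c$. Part (c) shows that, unless the maximal fitness is an atom, the number of mutations has the same limit as in Proposition \ref{prop:typical}.

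For example, take $\lambda_0=-\lambda_1$ and $\kappa=2$. The series in \eqref{yc} telescopes and gives $e^{\lambda_1y_c}=2$, so the threshold is one doubling time of the fittest cells. If recurrence is two doubling times early, one clone holds half of the resistant cells. If it is three doubling times early, that clone holds three quarters. In Fisher's geometric model, $y_c$ is finite exactly when there are at least three traits, which is the dimension condition for the ideal Bose gas.

Diversity can fall with $y$ even when no clone is dominant.

\begin{proposition}\label{prop:mono}
If $\kappa\ge1$, then $S$ is strictly increasing on $[0,y_c)$. If $0<\kappa<1$, then $S(y)\asymp e^{\lambda_1y\kappa/(1-\kappa)}$ as $y\to\infty$.
\end{proposition}

Hence the monotonicity conjectured in \cite{LW} for a single growth rate fails for every $\kappa>0$. For $\kappa\ge1$ the opposite holds: every early recurrence has a larger limiting Simpson's Index than a typical one.

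\subsection{Recurrence that is early by an unbounded time}\label{sec:unbounded}

For $\kappa\le1$, a dominant clone can only appear if $\zeta_n-t_n\to\infty$.

\begin{corollary}\label{cor:phase}
Assume (R), and condition on $\gamma_n\le t_n$.
\begin{itemize}
\item[(a)] Suppose that $G(x)/x$ has a positive finite limit as $x\downarrow0$, and that $t_n=\zeta_n-\lambda_1^{-1}\log\log n-y$ with $y\in\mathbb R$. Then
$F_{n,1}\to\big(1-(1+\beta)(1-\alpha)e^{-\lambda_1y}\big)_+$.
\item[(b)] Suppose that $\kappa>1-\alpha$ and $t_n=(\tau/\lambda_1)\log n$ with $0<\tau<\alpha$. Put $\tau_c=1-(1-\alpha)/\min(\kappa,1)$. Then $F_{n,1}\to1$ if $\tau<\tau_c$, and $F_{n,1}\to0$ if $\tau>\tau_c$.
\item[(c)] If $\kappa\le1-\alpha$, then $F_{n,1}\to0$ for every deadline.
\end{itemize}
\end{corollary}

Table \ref{tab} collects the thresholds.

\begin{table}[ht]
\centering
\caption{How early recurrence must be for a macroscopic clone to appear.}\label{tab}
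\medskip
\begin{tabular}{|l|l|}
\hline
Upper tail of the fitness distribution & Threshold for $\zeta_n-t_n$\\ \hline
$0\le\kappa\le1-\alpha$ & none among deadlines\\ \hline
$1-\alpha<\kappa<1$ & $\sim\lambda_1^{-1}(1-\alpha)(\kappa^{-1}-1)\log n$\\ \hline
$G(x)\sim cx$ & $\lambda_1^{-1}\log\big((1+\beta)(1-\alpha)\log n\big)$\\ \hline
$\kappa>1$ & the constant $y_c$ in \eqref{yc}\\ \hline
\end{tabular}
\end{table}

\section{Summary}\label{sec:summary}

Whether early recurrence is caused by many clones or by one depends on how rare the best resistance mutations are. If a positive fraction of mutations attain the maximal growth rate, no clone is ever dominant on the time scales considered here. If nearly optimal mutations are rare enough, one clone dominates once recurrence is earlier than an explicit threshold, and its share is given by an explicit formula. The time of recurrence therefore carries information about clonal diversity, but the direction of the inference depends on the distribution of fitness effects. Our analysis does not cover unbounded growth rates, tails that vanish faster than every power, or resistance that exists before treatment.

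\section{Preliminary estimates}\label{sec:prelim}

Assumption (D) is in force from now on.

\subsection{The fitness distribution}

For $t>0$ and a clone founded at time $s$ with deficit $X$, put $H=tX+\lambda_1s$. For a function $\varphi$ of $(s,X)$, write $\langle\varphi\rangle=\int_0^\infty\EE\varphi(s,X)\,ds$. A condition after a semicolon restricts the integral. Let $U(x)=\langle1;H\le x\rangle$.

\begin{lemma}\label{lem:L}
\begin{itemize}
\item[(a)] There is a function $\varepsilon(K)\to0$ as $K\to\infty$ such that, uniformly in $t,w>0$,
\[
\langle e^{-wH/6};wH>K\rangle\le\varepsilon(K)U(1/w),\qquad
\langle e^{-wH/6}\rangle\asymp U(1/w)\asymp\langle e^{-wH}\rangle=\frac{L(wt)}{\lambda_1w}.
\]
\item[(b)] $L(u)\le CL(2u)$ for $u>0$, and $L(u)\ge cu^{-C}$ for $u\ge1$. For each real $s$, $L(u-s)/L(u)\to1$ as $u\to\infty$.
\item[(c)] As $t\to\infty$, uniformly in $n$, $z_1^n(t)\sim\mu n^{1-\alpha}e^{\lambda_1t}L(t)/(\lambda_1-\lambda_0)$. Hence $\zeta_n\sim(\alpha/\lambda_1)\log n$, and $z_1^n(\zeta_n-y)\sim e^{-\lambda_1y}n$ for each real $y$.
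\end{itemize}
\end{lemma}

\begin{proof}
We have $U(x)=\lambda_1^{-1}\int_0^xG(u/t)\,du$. So (D) gives $U(ax)\le Ca^CU(x)$ for $a\ge1$, with $C$ independent of $t$. Splitting according to $i<wH\le i+1$ gives, for $K\ge0$,
\[
\langle e^{-wH/6};wH>K\rangle\le CU(1/w)\sum_{i\ge\lfloor K\rfloor}(i+1)^Ce^{-i/6}.
\]
Since also $e^{-1}U(1/w)\le\langle e^{-wH}\rangle\le\langle e^{-wH/6}\rangle$, (a) follows.

Taking $t=1$ in (a) gives $L(u)\asymp uU(1/u)$, and hence the first two claims of (b). The ratio $L(u-s)/L(u)$ is the mean of $e^{sX}$ under the law of $X$ reweighted by $e^{-uX}$. This law converges to the point mass at $0$, because $0$ is in the support of $X$. As $X$ is bounded, the third claim follows.

For (c), write $z_1^n(t)=\mu n^{1-\alpha}e^{\lambda_1t}\int_0^te^{(\lambda_0-\lambda_1)s}L(t-s)\,ds$. Apply dominated convergence, using (b) and $L(t-s)\le e^{\lambda_1s}L(t)$.
\end{proof}

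\subsection{The sensitive population}

In the rest of Section \ref{sec:prelim}, $t=t_n$ satisfies $c\log n\le t\le\zeta_n+1$. We write $m=ne^{-\lambda_1t}$. By Lemma \ref{lem:L}, there is $\delta\in(0,\alpha/4]$ such that, for large $n$,
\begin{equation}\label{mrange}
n^{(1-\alpha)/2}\le m\le n^{1-4\delta}.
\end{equation}
Call the path $f=Z_0^n/n$ \emph{regular} if $|f(s)-e^{\lambda_0s}|\le n^{-\delta}$ for all $s\le t$. Let $\cG$ be the event that $f$ is regular and $I_n(t)\le n^{1-\delta}$.

\begin{lemma}\label{lem:regular}
For large $n$, $\PP(\cG^c)\le\exp(-n^{1-3\delta})$.
\end{lemma}

\begin{proof}
The variable $Z_0^n(s)$ is a sum of $n$ independent variables whose tails are geometric with ratio at most $r_0/d_0<1$. Hence $\EE\exp(u(Z_0^n(s)-ne^{\lambda_0s}))\le e^{Cnu^2}$ for all small $|u|$, uniformly in $s$. On $[i,i+1]$, the process $e^{\lambda_0(i+1-s)}(Z_0^n(s)-ne^{\lambda_0s})$ is a martingale. Doob's inequality for its exponential shows that regularity fails on this interval with probability at most $2\exp(-cn^{1-2\delta})$. There are $O(\log n)$ such intervals. Given a regular path, $I_n(t)$ is Poisson with mean at most $2\mu n^{1-\alpha}t$, so it exceeds $n^{1-\delta}$ with probability at most $\exp(-n^{1-\delta}/2)$.
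\end{proof}

We write $\PP^f$ for probability given $f$. \emph{All estimates under $\PP^f$ are uniform over regular paths.} Equivalently, we fix an arbitrary sequence of regular paths.

\subsection{Clone sizes at a fixed time}

Let $Z=Z_1^n(t)$, and let $Y_1\ge Y_2\ge\cdots$ be the clone sizes at time $t$, completed by zeros. Under $\PP^f$, the nonzero sizes form a Poisson process on $\{1,2,\dots\}$ with intensity
\[
\nu(k)=\mu n^{1-\alpha}\big\langle f(s)\,p\,\sigma^{-1}(1-1/\sigma)^{k-1};\ s\le t\big\rangle ,
\]
where $\sigma$ and $p$ are given by \eqref{sigma} with $a=t-s$. The largest possible value of $\sigma$ is
\[
\sigma_*=\sigma(\lambda_1,t)\sim(r_1/\lambda_1)e^{\lambda_1t},\qquad\text{so that}\qquad n/\sigma_*\sim\lambda_1m/r_1 .
\]
For $0\le\theta\le1$ define
\[
\omega(\theta)=-\log(1-\theta/\sigma_*),\qquad g_\theta(k)=\nu(k)e^{\omega(\theta)k},\qquad h=g_1 .
\]
For large $n$ we have $\theta/\sigma_*\le\omega(\theta)\le2\theta/\sigma_*$. Also $\omega(\theta)\sim\theta/\sigma_*$.

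\begin{lemma}\label{lem:sizes}
\begin{itemize}
\item[(a)] For $\theta<1$,
\[
\Lambda_n(\theta):=\sum_k\big(g_\theta(k)-\nu(k)\big)=\sum_{j\ge1}b_j\theta^j ,
\]
where $b_1\ge b_2\ge\cdots$ and, uniformly in $j\ge1$,
\[
b_j\sim\frac{\lambda_1}{r_1}\,\frac{\mu n^{1-\alpha}L(jt)}{j\lambda_1-\lambda_0}.
\]
\item[(b)] Each $g_\theta$ is non-increasing. Put $w=k/\sigma_*$. Then $h(k)\asymp n^{1-\alpha}L(wt)/k$ uniformly for $w\ge2$. If $w\to\infty$, then $h(k)\sim\mu n^{1-\alpha}L(wt)/(r_1k)$.
\item[(c)] If $w=k/\sigma_*\to\infty$, the law of $(s,X)$ for a clone of size $k$ is within $o(1)$ in total variation of the probability measure proportional to $e^{-wH}ds\,\PP(X\in\cdot)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\xi=\log(\sigma_*/\sigma)$. We claim that, for $s\le t$,
\begin{equation}\label{xi}
H/3\le\xi\le CH,
\end{equation}
and that for each fixed $K$, uniformly on $\{H\le K\}$,
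\begin{equation}\label{xilocal}
\xi\sim H,\qquad p\to\lambda_1/r_1,\qquad f(s)\sim e^{\lambda_0s}.
\end{equation}
Indeed, $\partial_a\log\sigma=(d_1+\lambda)p\in[\lambda,r_1]$. Also, $\partial_\lambda\log\sigma$ is the mean of the probability measure proportional to $e^{\lambda u}(\delta_a(du)+d_11_{[0,a]}(u)du)$. It therefore lies in $[a/2,a]$, and it is at least $a-d_1/\lambda^2$ when $\lambda>0$. Integrating these derivatives gives $\max(tX/2,\lambda_1s)\le\xi\le tX+r_1s$, which implies \eqref{xi}. On $\{H\le K\}$ we have $X\le K/t$ and $s\le K/\lambda_1$. There $p\to\lambda_1/r_1$, and the two derivatives are asymptotic to $\lambda_1$ and $t$. This gives \eqref{xilocal}.

(a) A geometric variable $Y$ with mean $\sigma$ satisfies $\EE e^{\omega(\theta)Y}=1/(1-\theta e^{-\xi})$. This gives the expansion, with
\[
b_j=\mu n^{1-\alpha}\langle f(s)\,p\,e^{-j\xi};\ s\le t\rangle ,
\]
which is non-increasing in $j$. We compare the integrand with $(\lambda_1/r_1)e^{\lambda_0s-jH}$. By \eqref{xilocal}, their ratio tends to one on $\{jH\le K\}$, uniformly in $j$. By \eqref{xi} and Lemma \ref{lem:L}(a), the region $\{jH>K\}$ contributes at most $2\varepsilon(K)U(1/j)$ to either integral. Finally, $\langle e^{\lambda_0s-jH}\rangle=L(jt)/(j\lambda_1-\lambda_0)\asymp U(1/j)$. Let $K\to\infty$.

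(b), (c) Direct substitution gives
\begin{equation}\label{hformula}
h(k)=\frac{\mu n^{1-\alpha}}{\sigma_*-1}\big\langle f(s)\,p\,e^{\xi}q^{k-1};\ s\le t\big\rangle,\qquad q=1-\frac{e^\xi-1}{\sigma_*-1}\in[0,1].
\end{equation}
So $h$ is non-increasing, and so is $g_\theta(k)=h(k)e^{-(\omega(1)-\omega(\theta))k}$. For $w\ge2$ we have $(k-1)/(\sigma_*-1)\ge w$, and hence $e^\xi q^{k-1}\le e^{\xi-w\xi}\le e^{-wH/6}$. On $\{wH\le1\}$, the integrand in \eqref{hformula} is at least a positive constant, by \eqref{xi} and \eqref{xilocal}. Lemma \ref{lem:L}(a) now gives the two-sided bound.

If $w\to\infty$, the integrand is asymptotic to $(\lambda_1/r_1)e^{-wH}$ uniformly on $\{wH\le K\}$. The remaining region is handled as in (a). So the $L^1$ distance between these two functions is $o(\langle e^{-wH}\rangle)$. The integrand is proportional to the density of $(s,X)$ for a clone of size $k$, so both remaining claims follow.
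\end{proof}

Lemmas \ref{lem:L}(b) and \ref{lem:sizes}(b) give
\begin{equation}\label{hbounds}
nh(n)\asymp\chi_n,\qquad n^{-C}\le h(n)\le Ch(2n),\qquad h(k)\le C(n/k)^Ch(n)\ \text{ for }2\sigma_*\le k\le n .
\end{equation}
Let
\[
A=\{\gamma_n\le t\},\qquad B=\{Z\ge n\}\subset A .
\]
A clone of size $n$ exists with probability $1-e^{-\nu(n)}$ under $\PP^f$, and $\nu(n)=h(n)e^{-\omega(1)n}\ge e^{-Cm}$. With \eqref{mrange} and Lemma \ref{lem:regular}, this shows that
\begin{equation}\label{crude}
\PP(B)\ge e^{-Cm},\qquad \PP(\cG^c)=o(\PP(B)).
\end{equation}
Consequently, a limit that holds under $\PP^f(\cdot\mid B)$, uniformly over regular paths, also holds under $\PP(\cdot\mid B)$.

For $\theta<1$, let $\QQ_\theta$ be the law under which the clone sizes form a Poisson process with intensity $g_\theta$. For any event $E$ determined by the sizes,
\begin{equation}\label{tilt}
\PP^f(E,Z=\ell)=e^{\Lambda_n(\theta)-\omega(\theta)\ell}\,\QQ_\theta(E,Z=\ell).
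\end{equation}
Put $M_i(\theta)=\sum_kk^ig_\theta(k)$. Under $\QQ_\theta$, the mean of $Z$ is $M_1(\theta)$. The variance of $Z$ and the mean of $\sum_iY_i^2$ both equal $M_2(\theta)$. Since $d\theta/d\omega=\sigma_*-\theta$,
\begin{equation}\label{moments}
M_1(\theta)=(\sigma_*-\theta)\Lambda_n'(\theta),\qquad M_2(\theta)=(\sigma_*-\theta)^2\Lambda_n''(\theta)-M_1(\theta).
\end{equation}
If (R) holds and $t=\zeta_n-y$ for a fixed $y\ge-1$, then Lemmas \ref{lem:L}(c) and \ref{lem:sizes}(a) give
\begin{equation}\label{fixedscale}
n/\sigma_*\sim v_ne^{\lambda_1y},\qquad b_j/v_n\to a_j\ \text{ for each }j .
\end{equation}
As $b_j\le b_1$, it follows that $\Lambda_n/v_n\to\Lambda$ locally uniformly on $[0,1)$, together with all derivatives.

\subsection{Passing from a fixed time to the recurrence time}

On $A$, let $\bx$ and $\bx'$ be the vectors of clone sizes at times $\gamma_n$ and $t$, indexed by the order in which the clones were founded. Thus $\|\bx\|_1=n$ and $R_n=\|\bx\|_2^2/n^2$. Let $\cF$ be the $\sigma$-field generated by the whole path $f$ and by the history of the clones, including their growth rates, up to time $\gamma_n$.

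\begin{lemma}\label{lem:transfer}
\begin{itemize}
\item[(a)] There is $c_0>0$ such that $\PP(B\mid\cF)\ge c_0$ on $A$, for large $n$. Hence $\PP(A)\le\PP(B)/c_0$. Moreover, $\PP(E\mid B)\le\PP(E\mid A)/c_0$ for all events $E$, and $\PP(E\mid A)\le\PP(E\mid B)/c_0$ for all $E\in\cF$.
\item[(b)] If $Z/n\to1$ conditioned on $B$, then $\|\bx'-\bx\|_1/n\to0$ conditioned on $B$.
\item[(c)] For $0<\epsilon\le1$,
\[
\PP\big(\gamma_n\ge t-\epsilon,\ \|\bx'-\bx\|_2>\sqrt\epsilon\,\|\bx\|_2\ \big|\ A\big)\le C\epsilon+o(1).
\]
\item[(d)] Let $E_\eta\subset A$ be the event that some clone with $\lambda\ge\lambda_1/2$ has at least $\eta n$ cells at time $\gamma_n$. On $E_\eta$, we have $\PP(Z<n-K\mid\cF)\le C_\eta(1/K+1/n)$ for all $K\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the strong Markov property at $\gamma_n$ and write $u=t-\gamma_n$. Mark the $n$ resistant cells alive at $\gamma_n$. When a marked cell with growth rate $\lambda$ gives birth, mark the new cell with probability $d_1/(d_1+\lambda)$. The marked descendants of the $n$ cells are independent critical birth-death processes with both rates equal to $d_1$.

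(a) Let $n+W$ be the number of marked cells at time $t$, and put $a=d_1u$, so that $a\le n$. If $na\le1$, then $W=0$ with probability at least $e^{-2}$. Suppose $na>1$. By \eqref{sigma}, each of the $n$ critical processes has variance $2a$ and fourth central moment at most $C(a+a^3)$. So $\EE W=0$, $\EE W^2=2na$ and $\EE W^4\le C(na)^2$. The Cauchy--Schwarz and H\"older inequalities give
\[
\PP(W>0)\ge\frac{(\EE|W|)^2}{4\,\EE W^2}\ge\frac{(\EE W^2)^2}{4\,\EE W^4}\ge c .
\]
Since $Z\ge n+W$, the first claim follows. The others follow from it and from $B\subset A$.

(b) The marked part of clone $i$ has mean $x_i$ and variance $2d_1ux_i$ at time $t$. Therefore
\[
\EE\Big[\sum_i(x_i-x_i')_+\,\Big|\,\cF\Big]\le\sum_i\sqrt{2d_1tx_i}\le\sqrt{2d_1t\,n\,I_n(\gamma_n)} .
\]
This is $o(n)$ when $I_n(\gamma_n)\le n^{1-\delta}$. By \eqref{crude}, $\sum_i(x_i-x_i')_+/n\to0$ conditioned on $A$, and by (a) the same holds conditioned on $B$. Now use $\|\bx'-\bx\|_1=Z-n+2\sum_i(x_i-x_i')_+$.

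(c) Suppose that $u\le\epsilon$, that $f$ is regular and that $I_n(\gamma_n)\le n^{1-\delta}$. A clone present at $\gamma_n$ satisfies $\EE[(x_i'-x_i)^2\mid\cF]\le C\epsilon^2x_i^2+Cx_i$. Clones founded later contribute at most $Cn^{1-\alpha}$ in total. Hence
\[
\EE\big[\|\bx'-\bx\|_2^2\mid\cF\big]\le C\epsilon^2\|\bx\|_2^2+Cn .
\]
Also $\|\bx\|_2^2\ge n^2/I_n(\gamma_n)\ge n^{1+\delta}$. Apply Markov's inequality and \eqref{crude}.

(d) We may assume $u>0$. Count all cells of the given clone and the marked cells of the others. With $r=e^{\lambda u}-1\ge\lambda_1u/2$, this count is at most $Z$, has mean at least $n+\eta nr$, and has variance at most $Cnr(1+r)$. Chebyshev's inequality gives the bound
\[
\frac{Cnr(1+r)}{(K+\eta nr)^2}\le\frac{C}{\eta K}+\frac{C}{\eta^2n}.\qedhere
\]
\end{proof}

\section{Proofs of results in Section \ref{sec:typical}}

\subsection{Proof of Proposition \ref{prop:typical}}

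Fix $0<\epsilon<1/2$ and let $t=\zeta_n\pm\epsilon$. By \eqref{moments} and \eqref{fixedscale}, under $\PP^f$ the variable $Z$ has mean $M_1(0)\sim e^{\pm\lambda_1\epsilon}n$ and variance $M_2(0)\sim2a_2v_n\sigma_*^2=o(n^2)$. Chebyshev's inequality and Lemmas \ref{lem:regular} and \ref{lem:transfer}(a) give $\PP(|\gamma_n-\zeta_n|>\epsilon)\to0$. For either choice of $t$, $I_n(t)$ is Poisson under $\PP^f$ with mean asymptotic to $-\mu n^{1-\alpha}/\lambda_0$. This gives the second limit.

Now take $t=\zeta_n+\epsilon$. Under $\PP^f$, $\sum_iY_i^2$ has mean $M_2(0)$ and variance $\sum_kk^4\nu(k)\le24\sigma_*^4b_4=O(\sigma_*^4v_n)$. Hence $v_n\sum_iY_i^2/n^2\to2a_2e^{2\lambda_1\epsilon}$. Apply Lemma \ref{lem:transfer}(c) with $2\epsilon$ in place of $\epsilon$, and let $\epsilon\to0$. \qed

\section{Proofs of results in Section \ref{sec:largest}}\label{sec:proof-main}

Let $t=t_n$ be a deadline. Passing to subsequences, we may assume that $\rho_n\to\rho\in[0,\infty]$. There are three cases to consider:
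\begin{itemize}
\item[(I)] $\rho=\infty$, or $1\le\rho<\infty$ and $\chi_n\to0$;
\item[(II)] $\rho<1$ and $\chi_n\to0$;
\item[(III)] the hypotheses of Theorem \ref{thm:window} hold.
\end{itemize}

We use Mecke's formula \cite[Theorem 4.1]{LP}. For a Poisson process $\Pi$ on the positive integers with intensity $g$, and $\Phi\ge0$, it states that $\EE\sum_{k\in\Pi}\Phi(k,\Pi-\delta_k)=\sum_kg(k)\EE\Phi(k,\Pi)$, where points are counted with multiplicity. Write $\QQ=\QQ_\theta$ and $g=g_\theta$. Applying the formula to the largest point, and for \eqref{M3} to the two largest, gives
\begin{align}
\EE_\QQ[\phi(Y_1,Y_2,\dots);Z=\ell,Y_1>Y_2]&=\EE_\QQ[g(\ell-Z)\phi(\ell-Z,Y_1,\dots);\ell-Z>Y_1],\label{M1}\\
\QQ(Z=\ell,Y_1=k)&\le g(k)\,\QQ(Z=\ell-k,Y_1\le k),\label{M2}\\
\QQ(Z=\ell,Y_1=Y_2=k)&\le g(k)^2\,\QQ(Z=\ell-2k).\label{M3}
\end{align}

\subsection{Choice of the tilt}

Put
\[
c_j=\frac{\mu n^{1-\alpha}}{m}\,\frac{jL(jt)}{j\lambda_1-\lambda_0}\asymp\frac{n^{1-\alpha}L(jt)}{m}.
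\]
Then $\rho_n=\sum_{j\le m}c_j$, and $c_j\le Cc_i$ for $i\le j$. By Lemma \ref{lem:sizes}(a) and \eqref{moments}, uniformly in $\theta\in[0,1)$,
\begin{equation}\label{Mc}
\frac{M_1(\theta)}{n}\sim\sum_{j\ge1}c_j\theta^{j-1},\qquad \frac{M_2(\theta)}{n^2}\le\frac Cm\sum_{j\ge2}(j-1)c_j\theta^{j-2}.
\end{equation}
Define $\bar\theta$ by $\omega(\bar\theta)=\omega(1)-1/n$. Then $g_{\bar\theta}(k)=h(k)e^{-k/n}$, and $1-\bar\theta=(\sigma_*-1)(e^{1/n}-1)\asymp1/m$.

\begin{lemma}\label{lem:tilt}
\begin{itemize}
\item[(a)] If $\rho<\infty$ and $\chi_n\to0$, then $M_1(\bar\theta)/n\to\rho$ and $M_2(\bar\theta)=o(n^2)$.
\item[(b)] In case (I) there are $\eta_0,\theta_0>0$ with the following property. For each $\eta\in(0,\eta_0)$ and large $n$, the equation $M_1(\theta_n)=(1-\eta)n$ has a solution $\theta_n\in[\theta_0,1)$, and $M_2(\theta_n)=o(n^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\epsilon\in(0,1)$. For $j\le\epsilon m$ we have $1-\bar\theta^{j-1}\le C\epsilon$. For $j>\epsilon m$ we have $c_j\le C_\epsilon\chi_n/m$, by Lemma \ref{lem:L}(b). Therefore
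\[
\Big|\sum_jc_j\bar\theta^{j-1}-\rho_n\Big|+\frac1m\sum_j(j-1)c_j\bar\theta^{j-2}\le C\epsilon\rho_n+C_\epsilon\chi_n .
\]
Let $n\to\infty$ and then $\epsilon\to0$.

(b) Since $t\le\zeta_n-c$, Lemma \ref{lem:L}(c) gives $M_1(0)\sim z_1^n(t)\le(e^{-\lambda_1c}+o(1))n$. Choose $\eta_0<1/2$ with $1-\eta_0\ge e^{-\lambda_1c/2}$. As $b_j\le b_1$, we have $M_1(\theta)\le M_1(0)/(1-\theta)^2$. So any solution satisfies $(1-\theta_n)^2\le e^{-\lambda_1c/2}+o(1)$, which gives $\theta_0$.

The functions $M_1$ and $M_2$ are continuous and increasing. If $\rho<\infty$, part (a) shows that a solution $\theta_n\le\bar\theta$ exists and that $M_2(\theta_n)=o(n^2)$.

If $\rho=\infty$, then \eqref{Mc} gives $M_1(1-K/m)/n\ge(1+o(1))e^{-K}\rho_n\to\infty$ for each $K>0$. So a solution exists and $m(1-\theta_n)\to\infty$. Using $(j-1)c_j\le C\sum_{i<j}c_i$ in \eqref{Mc}, we get
\[
\frac{M_2(\theta_n)}{n^2}\le\frac{C}{m(1-\theta_n)}\sum_ic_i\theta_n^{i-1}\to0 .\qedhere
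\]
\end{proof}

\subsection{The phase without a macroscopic clone}

\begin{lemma}\label{lem:dispersed}
In case (I), $Z/n\to1$ and $Y_1/n\to0$ under $\PP^f(\cdot\mid B)$. Moreover, with $\eta$ and $\theta_n$ as in Lemma \ref{lem:tilt}(b),
\begin{equation}\label{lowerI}
\PP^f(B)\ge n^{-C}\exp\big(\Lambda_n(\theta_n)-\omega(\theta_n)n-4\eta n/\sigma_*\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\QQ=\QQ_{\theta_n}$ and $g=g_{\theta_n}$. By Lemma \ref{lem:tilt}(b), $Z/n\to1-\eta$ and $Y_1/n\to0$ under $\QQ$. For $\ell\ge n$, put $k_\ell=\lfloor\ell-(1-2\eta)n\rfloor$. Since $g$ is non-increasing, \eqref{M1} and \eqref{M2} give
\begin{align*}
\QQ(Z=\ell)&\ge g(k_\ell)\,\QQ\big(Z\ge(1-2\eta)n,\ Z+Y_1<n\big)=(1-o(1))\,g(k_\ell),\\
\QQ(Z=\ell,Y_1>k_\ell)&\le g(k_\ell)\,\QQ\big(Z<(1-2\eta)n\big)=o(1)\,g(k_\ell),
\end{align*}
where the $o(1)$ terms do not depend on $\ell$. By \eqref{tilt}, it follows that
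\begin{equation}\label{Ybound}
\PP^f(Y_1>Z-n+2\eta n\mid B)\to0 .
\end{equation}
Taking $\ell=n$ in the first inequality and using $g(k_n)\ge h(n)e^{-2\eta n\omega(1)}$ gives \eqref{lowerI}. On the other hand, \eqref{tilt} gives
\[
\PP^f(Z\ge(1+\epsilon)n)\le\exp\big(\Lambda_n(\theta_n)-\omega(\theta_n)n-\epsilon\theta_0n/\sigma_*\big).
\]
Choose $\eta<\epsilon\theta_0/4$. Since $n/\sigma_*\asymp m$ is at least a power of $n$, we get $\PP^f(Z\ge(1+\epsilon)n\mid B)\to0$. Together with \eqref{Ybound}, this completes the proof.
\end{proof}

\subsection{The phase with macroscopic clones}

Let $\mathcal L$ denote the point mass at $(1-\rho,0,0,\dots)$ in case (II), and the law $\mathrm{PK}(\kappa,b)$ in case (III).

\begin{lemma}\label{lem:condensed}
In cases (II) and (III), under $\PP^f(\cdot\mid B)$, we have $Z/n\to1$, and the finite-dimensional distributions of $(Y_i/n)_{i\ge1}$ converge to those of $\mathcal L$. Moreover,
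\begin{equation}\label{lowerII}
\PP^f(B)\ge n^{-C}\exp\big(\Lambda_n(\bar\theta)-\omega(\bar\theta)n\big),
\end{equation}
and $\PP^f(n-K\le Z<n)=o(\PP^f(B))$ for each fixed $K$.
\end{lemma}

\begin{proof}
Let $\QQ=\QQ_{\bar\theta}$ and $g(k)=h(k)e^{-k/n}$. Let $\ell=\ell_n$ be any sequence of integers with $\ell/n\to1$.

\emph{Step 1: the mass in small clones.} We claim that there are $\epsilon_0>0$ and $x\in(0,1)$ such that, for large $n$,
\begin{equation}\label{small}
\sum_{k\le\epsilon_0n}kg(k)\le xn .
\end{equation}
In case (II), this follows from Lemma \ref{lem:tilt}(a). In case (III), fix $\kappa'\in(\kappa,1)$. By \eqref{potter}, $c_j\le Cm^{-1}(1+(m/j)^{\kappa'})$ for all $j$. For $\epsilon\in(0,1)$, define $\theta$ by $\omega(\theta)=\omega(1)-1/(\epsilon n)$, so that $1-\theta\asymp1/(\epsilon m)$. Then \eqref{Mc} gives, for large $n$,
\begin{equation}\label{smallIII}
\frac1n\sum_{k\le\epsilon n}kg(k)\le\frac{eM_1(\theta)}{n}\le C\sum_jc_j\theta^{j-1}\le C\epsilon^{1-\kappa'},
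\end{equation}
which implies \eqref{small}.

\emph{Step 2: small clones alone do not reach $\ell$.} We show that
\begin{equation}\label{nosmall}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{\QQ(Z=\ell,\ Y_1\le\epsilon n)}{h(n)}=0 .
\end{equation}
Put $x'=(1+x)/2$, and choose $a\in(0,1]$ with $(1+a)x<x'$. Let $\epsilon<\min(\epsilon_0,1-x')$ and $0<K\le\epsilon n$. Apply the exponential Markov inequality to the sum of the sizes that are at most $K$. Since $e^u-1\le(1+a)u$ on $[0,a]$, \eqref{small} gives
\[
\QQ(Z\ge x'n,\ Y_1\le K)\le\exp\Big(-\frac{ax'n}{K}+\sum_{k\le K}g(k)(e^{ak/K}-1)\Big)\le e^{-c'n/K},
\]
where $c'=a(x'-(1+a)x)>0$. For large $n$, we have $\ell-k\ge x'n$ for all $k\le\epsilon n$. So, by \eqref{M2} and \eqref{hbounds}, if $4\sigma_*\le K\le\epsilon n$ then
\[
\QQ(Z=\ell,\ K/2<Y_1\le K)\le C(n/K)^Ch(n)\,e^{-c'n/K}.
\]
Similarly, since $h(1)\le n$ for large $n$,
\[
\QQ(Z=\ell,\ Y_1\le4\sigma_*)\le h(1)\,e^{-c'n/(4\sigma_*)}=o(h(n)).
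\]
Summing over $K=2^{-i}\epsilon n$ bounds the upper limit in \eqref{nosmall} by $C\sum_{i\ge0}(2^i/\epsilon)^Ce^{-c'2^i/\epsilon}$. This tends to zero with $\epsilon$.

\emph{Step 3: removing the largest clone.} By \eqref{M3} and \eqref{hbounds},
\[
\QQ(Z=\ell,\ Y_1=Y_2>\epsilon n)\le C_\epsilon h(n)^2=o(h(n)),
\]
because $h(n)\asymp\chi_n/n\to0$. Let $\phi$ be a bounded continuous function of finitely many coordinates. Then \eqref{M1} gives
\begin{multline}\label{remove}
\EE_\QQ\Big[\phi\Big(\frac{Y_1}n,\frac{Y_2}n,\dots\Big);\ Z=\ell,\ Y_1>\epsilon n\Big]\\
=\EE_\QQ\Big[g(\ell-Z)\,\phi\Big(\frac{\ell-Z}n,\frac{Y_1}n,\dots\Big);\ \ell-Z>\max(Y_1,\epsilon n)\Big]+o(h(n)).
\end{multline}
On the event on the right, $ch(n)\le g(\ell-Z)\le C_\epsilon h(n)$.

In case (II), Lemma \ref{lem:tilt}(a) shows that $Z/n\to\rho$ and $Y_1/n\to0$ under $\QQ$. Take $\epsilon<1-\rho$. For $\phi=1$, the right side of \eqref{remove} is of order $h(n)$, with a lower constant that does not depend on $\epsilon$. For general $\phi$, it equals $\phi(1-\rho,0,\dots)+o(1)$ times its value for $\phi=1$.

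In case (III), Lemma \ref{lem:sizes}(b) and regular variation give
\[
ng(\lfloor un\rfloor)\to bu^{-1-\kappa}e^{-u}
\]
locally uniformly in $u>0$. For $u\ge\epsilon$, the left side is at most $C_\epsilon e^{-u}$. Together with \eqref{smallIII}, this shows that under $\QQ$ the variables $Z/n,Y_1/n,Y_2/n,\dots$ converge jointly in distribution to $\tilde\Sigma,\tilde V_1,\tilde V_2,\dots$. Here the $\tilde V_i$ are the ranked points of a Poisson process with intensity $bu^{-1-\kappa}e^{-u}du$, and $\tilde\Sigma$ is their sum. Neither $\tilde\Sigma$ nor $\tilde\Sigma+\tilde V_1$ has atoms. So $n$ times \eqref{remove} converges to
\[
b\,\EE\big[(1-\tilde\Sigma)^{-1-\kappa}e^{-(1-\tilde\Sigma)}\phi(1-\tilde\Sigma,\tilde V_1,\dots);\ 1-\tilde\Sigma>\max(\tilde V_1,\epsilon)\big].
\]
The law of $(\tilde V_i)$ has a density proportional to $e^{-\Sigma}$ with respect to that of $(V_i)$, so the exponential factors cancel. As $\epsilon\to0$, we obtain a positive multiple of \eqref{PK}. For $\phi=1$ the limit is positive, and it is finite by \eqref{nosmall}.

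In both cases, combining this with \eqref{nosmall} and \eqref{tilt} gives
\begin{equation}\label{local}
\QQ(Z=\ell)\asymp h(n),\qquad \EE^f\big[\phi(Y_1/n,Y_2/n,\dots)\mid Z=\ell\big]\to\int\phi\,d\mathcal L .
\end{equation}

\emph{Step 4: summing over $\ell$.} The sequence $\ell_n$ was arbitrary, so the first relation in \eqref{local} holds uniformly for $|\ell-n|\le\sigma_*$. Put $N=\exp(\Lambda_n(\bar\theta)-\omega(\bar\theta)n)$. By \eqref{tilt},
\begin{gather*}
\PP^f(B)\ge c\sigma_*h(n)N,\qquad \PP^f(n-K\le Z<n)\le CKh(n)N,\\
\PP^f(Z\ge(1+\epsilon)n)\le e^{-c\epsilon m}N .
\end{gather*}
These bounds give \eqref{lowerII}, the last claim of the lemma, and $Z/n\to1$. The convergence to $\mathcal L$ then follows from the second relation in \eqref{local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Along our subsequence, case (I) or case (II) holds. By Lemmas \ref{lem:dispersed} and \ref{lem:condensed} and by \eqref{crude}, conditioned on $B$,
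\[
Z/n\to1,\qquad Y_1/n\to(1-\rho)_+,\qquad Y_2/n\to0 .
\]
Lemma \ref{lem:transfer}(b) gives $F_{n,1}\to(1-\rho)_+$ and $F_{n,2}\to0$ conditioned on $B$. These variables are $\cF$-measurable, so by Lemma \ref{lem:transfer}(a) the same limits hold conditioned on $A$. Finally, $F_{n,1}^2\le R_n\le F_{n,1}^2+F_{n,2}$. \qed

\subsection{Proof of Theorems \ref{thm:window} and \ref{thm:founder}}

We are in case (III) or case (II). We first show that
\begin{equation}\label{AB}
\PP(B\mid A)\to1 .
\end{equation}
Fix $\epsilon>0$. By Lemma \ref{lem:condensed}, there is $\eta>0$ such that $\PP(Y_1\ge2\eta n\mid B)\ge1-\epsilon$ for large $n$. Given $f$ and the sizes at time $t$, the pairs $(s,X)$ of the living clones are independent, and the law of each depends only on the size of that clone. By Lemmas \ref{lem:sizes}(c) and \ref{lem:L}(a), a given clone of size at least $2\eta n$ has $H=O(1/m)$ in probability. In particular, it has $\lambda\ge\lambda_1/2$ with probability tending to one.

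Lemma \ref{lem:transfer}(b) now gives $\PP(E_\eta^c\mid B)\le\epsilon+o(1)$, and Lemma \ref{lem:transfer}(a) gives $\PP(E_\eta^c\mid A)\le\epsilon/c_0+o(1)$. By Lemma \ref{lem:transfer}(d),
\[
\PP(B^c\mid A)\le\frac{\PP(n-K\le Z<n)}{\PP(B)}+\frac{\epsilon}{c_0}+\frac{C_\eta}{K}+o(1).
\]
The first term tends to zero by Lemma \ref{lem:condensed} and \eqref{crude}. Letting $K\to\infty$ and then $\epsilon\to0$ proves \eqref{AB}.

It therefore suffices to prove both theorems conditioned on $B$. Theorem \ref{thm:window} follows from Lemmas \ref{lem:condensed} and \ref{lem:transfer}(b).

In case (II), the same two lemmas show that, with probability tending to one, the clone that is largest at $\gamma_n$ is also largest at $t$. Moreover, $w=Y_1/\sigma_*$ satisfies $w/w_n\to1$. By Lemma \ref{lem:sizes}(c), we may take the law of its pair $(s,X)$ to be proportional to $e^{-\lambda_1ws}e^{-wtX}ds\,\PP(X\in\cdot)$. Under this law, $\lambda_1ws$ is a standard exponential variable independent of $X$. The Laplace transform of $wtX$ at $a\ge0$ is
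\[
\frac{L((1+a)wt)}{L(wt)}\to(1+a)^{-\kappa}.
\]
This proves Theorem \ref{thm:founder}. \qed

\subsection{Proof of Proposition \ref{prop:complete}}

Suppose that $\min(\chi_n,1/\rho_n)$ does not tend to zero along the given subsequence. Since $\chi_n\le C\rho_n$, there is a further subsequence along which $\rho_n$ is bounded and $\chi_n\to\chi\in(0,\infty)$. If $\kappa=0$, then $\chi_n=n^{1-\alpha+o(1)}$, which is impossible. Moreover,
\[
\frac{\rho_n}{\chi_n}\asymp\frac1m\sum_{j\le m}\frac{L(jt)}{L(mt)} .
\]
By Fatou's lemma, the lower limit of the right side is at least $\int_0^1u^{-\kappa}du$. This excludes $\kappa\ge1$. \qed

\section{Proofs of results in Sections \ref{sec:fixed} and \ref{sec:unbounded}}\label{sec:proof-fixed}

\subsection{Proof of Theorem \ref{thm:fixed}}

Let $t=\zeta_n-y$ and $v=v_n$.

\emph{Part (a).} By \eqref{fixedscale}, $c_j\to e^{-\lambda_1y}ja_j$ for each $j$. If $\kappa\le1$, Fatou's lemma gives $\rho_n\to\infty$. If $\kappa>1$, then \eqref{potter} gives $c_j\le Cj^{-\kappa'}$ for some $\kappa'>1$. Hence
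\[
\rho_n\to e^{-\lambda_1y}\Lambda'(1)=e^{-\lambda_1(y-y_c)},\qquad \chi_n\le Cm^{1-\kappa'}\to0 .
\]
So we are in case (I) or (II), and Theorem \ref{thm:main} applies.

\emph{The limit \eqref{LDP}.} By Lemma \ref{lem:transfer}(a) and \eqref{crude}, it suffices to show that $v^{-1}\log\PP^f(B)\to-J(y)$. For fixed $\theta<1$, \eqref{tilt} and \eqref{fixedscale} give
\[
v^{-1}\log\PP^f(B)\le v^{-1}\big(\Lambda_n(\theta)-\omega(\theta)n\big)\to\Lambda(\theta)-\theta e^{\lambda_1y}.
\]
Optimizing over $\theta$ gives the upper bound, since $\Lambda(\theta)\uparrow\Lambda(1)$ as $\theta\uparrow1$.

For the lower bound, use \eqref{lowerI} in case (I), and \eqref{lowerII} with $\theta_n=\bar\theta$ in case (II). Along any subsequence on which $\theta_n\to\theta\in[0,1]$, Fatou's lemma gives $\liminf\Lambda_n(\theta_n)/v\ge\Lambda(\theta)$. Therefore
\[
\liminf v^{-1}\log\PP^f(B)\ge-J(y)-4\eta e^{\lambda_1y}.
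\]
Let $\eta\to0$.

Since $\Lambda'(0)=1<e^{\lambda_1y}$, the maximizer in \eqref{JS} is positive. So $J$ is strictly increasing, and \eqref{LDP} implies
\begin{equation}\label{close}
\PP(\gamma_n\ge t-\epsilon\mid A)\to1\qquad\text{for every }\epsilon>0 .
\end{equation}

\emph{Part (b).} Let $y<y_c$, and now let $\theta_n$ solve $M_1(\theta_n)=n$. By \eqref{moments} and \eqref{fixedscale}, $\theta_n\to\theta_y\in(0,1)$ and $M_2(\theta_n)\sim\sigma_*^2v\Lambda''(\theta_y)$. Write $\QQ=\QQ_{\theta_n}$, $g=g_{\theta_n}$ and $w=k/\sigma_*$. Choose $a>0$ with $\theta_y+4a<1$. Increasing $\omega$ by $2a/\sigma_*$ increases $\theta$ by at most $2a$, so
\begin{equation}\label{expmom}
\sum_kg(k)\,w^2e^{2aw}\le M_2(\theta_n+2a)/\sigma_*^2\le Cv .
\end{equation}
In particular, $\QQ(Y_1>\sigma_*\sqrt v)\le Ce^{-2a\sqrt v}$.

Let $T=\sum_i(Y_i/\sigma_*)^21\{Y_i\le\sigma_*\sqrt v\}$. By \eqref{expmom}, $\EE_\QQ T\sim v\Lambda''(\theta_y)$. For $w\le\sqrt v$ we have $aw^2/\sqrt v\le aw$. The exponential formula for Poisson processes then gives
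\[
\log\EE_\QQ\exp\Big(\pm\frac{a(T-\EE_\QQ T)}{\sqrt v}\Big)\le\frac{a^2}{2v}\sum_kg(k)\,w^4e^{aw}\le C .
\]
Hence, for each $\epsilon>0$, the event
\[
E=\Big\{\Big|\sum_i(Y_i/\sigma_*)^2-v\Lambda''(\theta_y)\Big|>\epsilon v\Big\}
\]
satisfies $\QQ(E)\le Ce^{-c_\epsilon\sqrt v}$ for some $c_\epsilon>0$.

By \eqref{expmom}, the third cumulant of $(Z-n)/(\sigma_*\sqrt v)$ under $\QQ$ is $O(v^{-1/2})$. As $Z$ is compound Poisson with positive jumps, this variable converges in distribution to a centered normal law with variance $\Lambda''(\theta_y)>0$. So \eqref{tilt} gives, for any $\eta>0$,
\[
\PP^f(E\mid B)\le\frac{\QQ(E)}{e^{-2\eta\sqrt v}\,\QQ(n\le Z\le n+\eta\sigma_*\sqrt v)}\le C_\eta\,e^{(2\eta-c_\epsilon)\sqrt v}.
\]
This tends to zero for small $\eta$. Since $n\sim\sigma_*v\Lambda'(\theta_y)$, we conclude that $v\|\bx'\|_2^2/n^2\to S(y)$ conditioned on $B$.

By \eqref{close} and Lemma \ref{lem:transfer}(a) and (c), $\|\bx'\|_2/\|\bx\|_2\to1$ conditioned on $B$. So $vR_n\to S(y)$ conditioned on $B$. By Lemma \ref{lem:transfer}(a), the same holds conditioned on $A$.

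\emph{Part (c).} If $G(0)=0$, then $L(\zeta_n)\to0$. So $m=o(n^{1-\alpha})$, and \eqref{crude} gives $\PP(A)\ge e^{-o(n^{1-\alpha})}$. Under $\PP^f$, both $I_n(t-1)$ and $I_n(t)$ are Poisson with mean asymptotic to $-\mu n^{1-\alpha}/\lambda_0$. Each deviates from this value by more than $\epsilon n^{1-\alpha}$ with probability at most $2e^{-c_\epsilon n^{1-\alpha}}=o(\PP(A))$. The claim follows from \eqref{crude} and \eqref{close}. \qed

\subsection{Proof of Proposition \ref{prop:mono}}

Let $\kappa\ge1$. Let $T_1$ be exponential with rate $1+\beta$. Let $T_2$ be an independent Gamma variable with shape $\kappa-1$ and scale one, with $T_2=0$ if $\kappa=1$. Then $W=e^{-T_1-T_2}$ satisfies
\[
\EE W^{j-1}=\frac{1+\beta}{j+\beta}\,j^{1-\kappa}=ja_j .
\]
Consequently, for $0\le\theta<1$,
\[
\Lambda'(\theta)=\EE\frac1{1-\theta W},\qquad \Lambda''(\theta)=\EE\frac W{(1-\theta W)^2},\qquad \Lambda'''(\theta)=2\,\EE\frac{W^2}{(1-\theta W)^3}.
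\]
Since $W$ is not constant, the Cauchy--Schwarz inequality gives $2(\Lambda'')^2<\Lambda'\Lambda'''$. Therefore
\[
\Big(\frac{\Lambda''}{(\Lambda')^2}\Big)'=\frac{\Lambda'\Lambda'''-2(\Lambda'')^2}{(\Lambda')^3}>0 .
\]
As $\theta_y$ is strictly increasing in $y$, so is $S(y)$.

If $0<\kappa<1$, then $ja_j\asymp j^{-\kappa}$. So $\Lambda'(\theta)\asymp(1-\theta)^{\kappa-1}$ and $\Lambda''(\theta)\asymp(1-\theta)^{\kappa-2}$ as $\theta\uparrow1$. Hence $S(y)\asymp(1-\theta_y)^{-\kappa}$ and $1-\theta_y\asymp e^{-\lambda_1y/(1-\kappa)}$. \qed

\subsection{Proof of Corollary \ref{cor:phase}}

(a) Here $uL(u)$ has a positive finite limit as $u\to\infty$. By Lemma \ref{lem:L}(c), $c_1\sim z_1^n(t)/n\sim e^{-\lambda_1y}/\log n$. Uniformly in $j$, we have $c_j/c_1\sim(1+\beta)/(j+\beta)$. Since $\log m\sim(1-\alpha)\log n$, it follows that $\rho_n\to(1+\beta)(1-\alpha)e^{-\lambda_1y}$. Also $\chi_n\asymp mc_{\lfloor m\rfloor}\asymp c_1\to0$. Apply Theorem \ref{thm:main}.

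(b), (c) For any deadline, \eqref{potter} gives $L(jt)=j^{-\kappa}n^{o(1)}$ uniformly for $j\le n$. Hence
\[
\rho_n=n^{1-\alpha+o(1)}\,m^{-\min(\kappa,1)} .
\]
In (b) we have $m=n^{1-\tau}$. So $\rho_n\to\infty$ if $\tau>\tau_c$, while $\rho_n\to0$ and $\chi_n\to0$ if $\tau<\tau_c$. In (c), \eqref{mrange} gives $\rho_n\to\infty$. In each case Theorem \ref{thm:main} applies. \qed

\end{document}
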